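# Classification, uniqueness and Morse index of bubbling solutions of the nearly critical Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Tian, Xie and Yang proved local uniqueness, non-degeneracy and a Morse index formula for multi-peak solutions of $-\Delta u+Vu=u^{\frac{N+2}{N-2}-\varepsilon}$ in $\mathbb R^N$. They assume $N\ge6$, distinct concentration points, and a prescribed form of the solution. We prove their theorems for all $N\ge4$, show that they fail for $N=3$, and give the three-dimensional replacement. We also classify the concentrating solutions without assuming their form, and prove uniqueness and an index formula for clusters of peaks. For a class of potentials this gives the exact number of positive solutions below any fixed energy.

## 1. Introduction

We study, as $\varepsilon\to0^+$,
$$-\Delta u+V(x)u=u^{q},\quad u>0\ \text{ in }\mathbb R^N,\qquad q=p-\varepsilon,\quad p=\tfrac{N+2}{N-2},\quad N\ge3. \tag{1.1}$$

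### Previous results

For $N\ge5$, Cao, Liu and Luo [CLL] constructed solutions with one peak at each of $k$ distinct stable critical points $a_i$ of $V$ with $V(a_i)>0$.

For $N\ge6$ and non-degenerate $a_i$, Liu, Tian, Xie and Yang [LTXY] proved that this solution is unique among solutions of the same form, is non-degenerate, and has Morse index $k+\sum_i\operatorname{ind}D^2V(a_i)$. They note that their argument does not reach $N=5$. The later fractional version [GLLY] has the corresponding restriction $N\ge6s$. To my knowledge, [LTXY] is the best uniqueness and index result for multi-peak solutions of (1.1).

On bounded domains with $N\ge4$, Ben Ayed and El Mehdi [BE] proved the existence of clustered solutions. The function $F_{\mathbf k}$ below is theirs, up to normalization. Their theorems do not address uniqueness or the index. For $V=0$ on bounded domains see [BLR, CKL, LWZ]. For one bubble with a potential on a three-dimensional domain see [FKK].

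### Setting

Throughout, $0\le V\in L^\infty(\mathbb R^N)$, $S\subset\mathbb R^N$ is finite, and $V$ is $C^2$ near $S$. Let $H$ be the completion of $C_c^\infty$ for $\|u\|^2=\int(|\nabla u|^2+Vu^2)$.

A *solution* is a positive weak solution $u\in H$ with $u^{q-1}\in L^{N/2}$. If $\inf V>0$, this just means a positive $H^1$ solution. The Morse index and non-degeneracy refer to the form $Q(\phi)=\|\phi\|^2-q\int u^{q-1}\phi^2$ on $H$.

Let $\Gamma$ be the fundamental solution of $-\Delta$. Let $G$ denote both the inverse of $L=-\Delta+V$ and its kernel. Put $\theta=\frac{N-2}2$ and
$$U(y)=\frac{(N(N-2))^{\theta/2}}{(1+|y|^2)^{\theta}},\qquad U_{\delta,\xi}=\delta^{-\theta}U\Big(\frac{\cdot-\xi}\delta\Big),\qquad W_{\delta,\xi}=G(U_{\delta,\xi}^p).$$
Set $E=\int U^{p+1}$, $m=\int U^p$ and $b=\theta^2E/N$. Set $A=\int U^2$ if $N\ge5$, and $A=16\pi^2$ if $N=4$.

A sequence of solutions with $\varepsilon\to0$ (we suppress its index) *concentrates at $S$* if
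$$\|u\|\le C\qquad\text{and}\qquad \int_{\operatorname{dist}(x,S)>r}u^{N(q-1)/2}\to0\quad\text{for every }r>0. \tag{1.2}$$
It has *type* $\mathbf k=(k_a)_{a\in S}$ if $u^{q+1}dx$ converges weakly to the measure with mass $k_aE$ at each $a\in S$.

Let $\omega(\delta)$ be $\delta$ for $N=3$, $\delta^2|\log\delta|$ for $N=4$, and $\delta^2$ for $N\ge5$. Define the small number $\delta$ and the length $\rho$ by
$$\omega(\delta)=\varepsilon,\qquad \rho^N=\delta^{N-2}/\omega(\delta).$$
Thus $\rho=1$ for $N=3$, $\rho=|\log\delta|^{-1/4}$ for $N=4$, and $\rho=\delta^{1-4/N}$ for $N\ge5$.

### Results

Let $N\ge4$ and $V>0$ on $S$, and put $d_a=(b/(AV(a)))^{1/2}$. Given $\mathbf k\in\mathbb N_0^S$, let $a_1,\dots,a_k$ list each $a\in S$ exactly $k_a$ times. Define
$$F_{\mathbf k}(z)=\frac A4\sum_{i=1}^k d_{a_i}^2\,D^2V(a_i)[z_i,z_i]-m^2\sum_{i<j,\ a_i=a_j}d_{a_i}^{N-2}\,\Gamma(z_i-z_j).$$

**Theorem 1.** *Let $N\ge4$, and let $S$ consist of non-degenerate critical points of $V$ at which $V>0$.*

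*(i) Every sequence concentrating at $S$ has a subsequence of some type $\mathbf k\in\mathbb N_0^S\setminus\{0\}$ along which, uniformly in $\mathbb R^N$,*
$$u=\sum_{i=1}^kW_{\delta_i,\xi_i}+o\Big(\sum_{i=1}^kU_{\delta_i,\xi_i}\Big),\qquad \frac{\delta_i}\delta\to d_{a_i},\qquad \frac{\xi_i-a_i}\rho\to z_i, \tag{1.3}$$
*where $z$ is a critical point of $F_{\mathbf k}$.*

*(ii) Let $z$ be a non-degenerate critical point of $F_{\mathbf k}$. For small $\varepsilon$ there are solutions $u^z_\varepsilon$ satisfying (1.3), and every sequence of solutions satisfying (1.3) eventually coincides with them. The solution $u_\varepsilon^z$ is non-degenerate and has Morse index $k+\operatorname{ind}D^2F_{\mathbf k}(z)$.*

If every $k_a=1$, then $F_{\mathbf k}$ is a non-degenerate quadratic form. This gives:

**Corollary 2.** *Under the same assumptions there is a family $u_\varepsilon$ concentrating at $S$ with type $(1,\dots,1)$. Every concentrating sequence of this type eventually coincides with it. It is non-degenerate, with Morse index $|S|+\sum_{a\in S}\operatorname{ind}D^2V(a)$.*

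The solutions considered in [LTXY] are sums of truncated bubbles with $\delta_i\asymp\sqrt\varepsilon$, plus an error $o\big(\sum\delta_i^\sigma(\delta_i+|x-\xi_i|)^{-\theta-\sigma}\big)$ with $\sigma>0$. They satisfy (1.2) and have type $(1,\dots,1)$. So Corollary 2 contains Theorems 1.1–1.3 of [LTXY], enlarges the uniqueness class, and adds $N=4,5$.

For $N=3$ put $R(x,y)=\Gamma(x-y)-G(x,y)$. Following [BLR], for distinct $\xi_1,\dots,\xi_k$ let $M(\xi)$ be the matrix with entries $M_{ii}=R(\xi_i,\xi_i)$ and $M_{ij}=-G(\xi_i,\xi_j)$. Where $M(\xi)$ is positive definite, set
$$\Phi(\xi)=\min_{\tau\in(0,\infty)^k}\Big(\tfrac12\langle M(\xi)\tau,\tau\rangle-\sum_i\log\tau_i\Big).$$
The proof will show that $M$ and $\Phi$ are $C^2$ when the $\xi_i$ are near distinct points of $S$.

**Theorem 3.** *Let $N=3$.*

*(i) Every sequence concentrating at $S$ has a subsequence of type $\mathbf k\ne0$ with all $k_a\in\{0,1\}$. Let $\mathbf a=(a_1,\dots,a_k)$ list the points with $k_a=1$. If $M(\mathbf a)$ is invertible, then it is positive definite and $\nabla\Phi(\mathbf a)=0$.*

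*(ii) Conversely, let $a_1,\dots,a_k\in S$ be distinct, let $M(\mathbf a)$ be positive definite, and let $\mathbf a$ be a non-degenerate critical point of $\Phi$. Then there is a concentrating family of the corresponding type, and every concentrating sequence of this type eventually coincides with it. It is non-degenerate, with Morse index $k+\operatorname{ind}D^2\Phi(\mathbf a)$.*

*(iii) There is a smooth bounded $V\ge1$ with a non-degenerate minimum at $0$ such that no sequence concentrates at $\{0\}$. Thus the condition $N\ge4$ in Corollary 2 is sharp.*

The last theorem makes no concentration assumption. Let $\mathcal S^k_\varepsilon$ be the set of all solutions with $(k-\frac12)E\le\|u\|^2<(k+\frac12)E$.

**Theorem 4.** *Let $N\ge4$, and let $V\in C^2(\mathbb R^N)$ be a Morse function with critical set $S$. Assume that $\inf V>0$, that $\inf(2V+x\cdot\nabla V)>0$, and that for some $\mu>0$*
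$$|\nabla V|\asymp|x|^{-\mu-1},\qquad |D^2V|=O(|x|^{-\mu-2})\qquad(|x|\to\infty).$$
*The following hold for small $\varepsilon$, and all the solutions counted are non-degenerate.*

*(a) $\mathcal S^0_\varepsilon=\emptyset$ and $|\mathcal S^1_\varepsilon|=|S|$.*

*(b) If the negative eigenvalues of each $D^2V(a)$ are simple, then $|\mathcal S^2_\varepsilon|=\binom{|S|}2+\sum_{a\in S}\operatorname{ind}D^2V(a)$.*

*(c) Suppose $S$ consists of $n_0$ minima and $n_1$ points of index one. For $k\ge1$ and $\varepsilon<\varepsilon_0(k)$, the number of elements of $\mathcal S_\varepsilon^k$ of Morse index $j$ is the coefficient of $X^kY^j$ in*
$$(1+XY)^{n_0}(1-XY^2)^{-n_1}.$$

For example, take the double well $V=C-\big(1+(x_1^2-1)^2+|x'|^2+|x'|^4\big)^{-1}$ with $C$ large. For each integer $K\ge1$ and small $\varepsilon$, it has exactly $4K-1$ positive $H^1$ solutions with $\|u\|^2<(K+\frac12)E$.

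We do not claim that $F_{\mathbf k}$ is a Morse function for every Hessian.

### Method

We use a Lyapunov–Schmidt reduction whose constraints are compactly supported and move with the bubbles. The gradient of the reduced energy is then exactly a list of local Pohozaev functionals. Differentiated in a frame moving with the peaks, these functionals require only relative errors $o(1)$. This is what removes the restriction on the dimension.

The use of Pohozaev identities inside a reduction comes from [PWY, CLL], and the ansatz $W_{\delta,\xi}$ is used in [BE]. Moving coordinates are used for a different problem in [CCD]. Section 3 proves a pointwise bound of the kind found in [DHR], and uses the radius of influence of a bubble, as in [D].

## 2. Preliminaries

Put $Z_0=\theta U+y\cdot\nabla U$ and $Z_l=\partial_lU$ for $1\le l\le N$. Besides standard elliptic estimates, we use three known results.

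- [CGS] The nonzero nonnegative $D^{1,2}$ solutions of $-\Delta v=v^p$ are the $U_{\delta,\xi}$.
- [BiE] The $D^{1,2}$ solutions of $-\Delta\psi=pU^{p-1}\psi$ form $\operatorname{span}\{Z_0,\dots,Z_N\}$. If $\psi\in D^{1,2}$ and $\int U^p\psi=0$, then $\int|\nabla\psi|^2\ge p\int U^{p-1}\psi^2$, with equality only on that span.
- [Gé] A bounded sequence $w$ in $D^{1,2}$ has, along a subsequence, at most countably many nonzero profiles $\phi_i$, the weak limits of $\delta_i^\theta w(\xi_i+\delta_i\cdot)$. They satisfy $\sum\|\nabla\phi_i\|_2^2\le\limsup\|\nabla w\|_2^2$ and
$$\frac{\delta_i}{\delta_j}+\frac{\delta_j}{\delta_i}+\frac{|\xi_i-\xi_j|^2}{\delta_i\delta_j}\to\infty\qquad(i\ne j). \tag{2.1}$$
If there are finitely many profiles, then $w-\sum\delta_i^{-\theta}\phi_i((\cdot-\xi_i)/\delta_i)\to0$ in $L^{p+1}$.

Fix a small $r_0>0$ such that the closed balls $\bar B_{10r_0}(a)$, $a\in S$, are disjoint and $V$ is $C^2$ on them.

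### Potential estimates

Write $G_0f=\Gamma*f$. The kernel $G$ is symmetric and continuous off the diagonal. By comparison it lies between the kernel of $(-\Delta+\|V\|_\infty)^{-1}$ and $\Gamma$. Hence $G(x,y)/\Gamma(x-y)$ tends to $1$ uniformly as $|x-y|\to0$, and is bounded below by a positive constant for bounded $|x-y|$.

For $N=3$, $R$ is continuous across the diagonal, because it is symmetric and $-\Delta_xR=VG(\cdot,y)$ is bounded in $L^2_{loc}$.

With $\langle y\rangle=(1+|y|^2)^{1/2}$, recall that
$$G_0\langle y\rangle^{-\beta}\le C\langle y\rangle^{2-\min(\beta,N)}\qquad(2<\beta\ne N). \tag{2.2}$$

Given $\delta_i\in(0,1]$ and $\xi_i\in\mathbb R^N$ for $1\le i\le k$, write $U_i=U_{\delta_i,\xi_i}$, $W_i=W_{\delta_i,\xi_i}$ and
$$t_i=(\delta_i^2+|x-\xi_i|^2)^{1/2},\qquad \Sigma=\sum U_i,\qquad W=\sum W_i,\qquad \Theta=\sum\delta_i^{\theta+1}t_i^{-N-1}.$$
Note that $U_i=U(0)\delta_i^\theta t_i^{2-N}$. Set
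$$\|\phi\|_\Sigma=\sup|\phi|/\Sigma,\qquad \phi^{(i)}=\delta_i^\theta\phi(\xi_i+\delta_i\cdot),\qquad f^{[i]}=\delta_i^{\theta+2}f(\xi_i+\delta_i\cdot).$$
For small $\varepsilon$ we have $\Sigma^q+\Sigma^p\le C\Theta$ and $\Sigma^{q-1}\le C\sum\delta_it_i^{-3}$. Also $(u^q)^{[i]}=\delta_i^{\theta\varepsilon}(u^{(i)})^q$.

**Lemma 5.** *We have $G_0\Theta\le C\Sigma$. Along any sequence of parameters, if $|f|\le C\Theta$ and $f^{[i]}\to0$ locally in measure for every $i$, then $G_0|f|=o(\Sigma)$.*

*Proof.* The first claim follows from (2.2). Since $|f|\le\sum_i\min(|f|,C\delta_i^{\theta+1}t_i^{-N-1})$, scaling reduces the second to $k=1$, $\delta_1=1$, $\xi_1=0$. By (2.2) with $\beta=N+\frac12$, the region $|y|>T$ contributes at most $CT^{-1/2}U$. By Hölder's inequality, $B_T$ contributes at most $C_T\|f\|_{L^N(B_T)}U=o(U)$. ∎

**Lemma 6.** *Fix $f$ with $|f|\le C\langle y\rangle^{-N-1}$, and put $f_{\delta,\xi}=\delta^{-\theta-2}f((\cdot-\xi)/\delta)$. Let $\delta\to0$ and $\xi\to\xi_0$.*

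*(a) If $r\to0$, then $Gf_{\delta,\xi}=G_0f_{\delta,\xi}+o(U_{\delta,\xi})$ uniformly on $B_r(\xi)$.*

*(b) $\delta^{-\theta}Gf_{\delta,\xi}\to(\int f)\,G(\cdot,\xi_0)$ locally uniformly away from $\xi_0$.*

*(c) $W_{\delta,\xi}\le U_{\delta,\xi}$ everywhere, and $W_{\delta,\xi}\ge cU_{\delta,\xi}$ on bounded sets.*

*Proof.* For fixed $\sigma>0$, the part of $|f_{\delta,\xi}|$ outside $B_\sigma(\xi)$ has Newton potential $O(\delta^{\theta+1})$. This is $o(U_{\delta,\xi})$ on bounded sets. To the remaining part apply the properties of the kernel listed above, together with $G_0|f_{\delta,\xi}|\le CU_{\delta,\xi}$. For (a) and (b), then let $\sigma\to0$. ∎

### Pohozaev functionals

Let $B=B_r(\xi)$ have outer normal $\nu$. Put
$$\Lambda_\xi w=\theta w+(x-\xi)\cdot\nabla w,\qquad V_\xi=V+\tfrac12(x-\xi)\cdot\nabla V,\qquad \kappa=\frac{\theta\varepsilon}{q+1}.$$
With $e(w)=\frac12(|\nabla w|^2+Vw^2)-\frac{w^{q+1}}{q+1}$, define
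$$\mathcal D_B(w)=\int_{\partial B}\big(r\,e(w)-\partial_\nu w\,\Lambda_\xi w\big),\qquad \mathcal T_B(w)=\int_{\partial B}\big(e(w)\nu-\partial_\nu w\,\nabla w\big).$$
For positive $w\in C^2(\bar B)$, integration by parts gives
$$-\int_B(Lw-w^q)\Lambda_\xi w=\int_BV_\xi w^2-\kappa\int_Bw^{q+1}-\mathcal D_B(w), \tag{2.3}$$
$$-\int_B(Lw-w^q)\nabla w=\frac12\int_Bw^2\nabla V-\mathcal T_B(w). \tag{2.4}$$
The *linear versions*, in which all terms containing $q$ are deleted, also hold.

We will rescale the boundary terms as follows. Let $\delta$ and $\ell\le1$ be any lengths with $\delta/\ell\to0$, and put $\hat u(y)=\delta^{-\theta}\ell^{N-2}u(\xi+\ell y)$. Equation (1.1) becomes
$$-\Delta\hat u+\ell^2V(\xi+\ell y)\hat u=\varkappa\hat u^q,\qquad \varkappa=(\delta/\ell)^{2-\theta\varepsilon}\ell^{\theta\varepsilon}\to0.$$
So $\hat u$ is precompact in $C^2_{loc}$ wherever it is locally bounded and $V$ is $C^2$. For $B=B_{c\ell}(\xi)$,
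$$\big(\mathcal D_B(u),\ \ell\,\mathcal T_B(u)\big)=(\delta/\ell)^{N-2}\big(\hat{\mathcal D}(\hat u),\hat{\mathcal T}(\hat u)\big), \tag{2.5}$$
where the hats denote the boundary integrals of the rescaled equation on $|y|=c$.

Suppose that $\ell\to0$ and $\hat u\to\beta\Gamma+h$ near $|y|=c$, with $h$ harmonic near $\bar B_c$. Then
$$\hat{\mathcal D}(\hat u)\to\theta\beta h(0),\qquad \hat{\mathcal T}(\hat u)\to\beta\nabla h(0). \tag{2.6}$$
Indeed, the limiting integrals do not depend on the radius, and they are evaluated by letting it tend to zero.

## 3. Blow-up analysis

**Proposition 7.** *Let $u$ concentrate at $S$. If $N\ge4$, assume $V>0$ on $S$. Along a subsequence there are $k\ge1$, $\delta_i\to0$ and $\xi_i\to a_i\in S$ such that $u=W+o(\Sigma)$. Moreover:*

*(a) if $N=3$, the $a_i$ are distinct, $\delta_i\asymp\delta_1$, and $\varepsilon\le C\delta_1$;*

*(b) if $N\ge4$, then $\delta_i\asymp\delta$, $|\xi_i-\xi_j|\ge c\rho$ for $i\ne j$, and $|\nabla V(\xi_i)|\le C\rho$.*

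*Proof.* We pass to subsequences freely.

**Step 1: profiles.** Let $\chi\in C_c^\infty$ equal $1$ near $S$. We have $\int_{B_r(a)}u^2\le Cr^2$, so (1.2) gives $\chi u\to0$ in $L^2$. Hence every profile of $\chi u$ has $\delta_i\to0$.

The weak limit $v\ne0$ of $u^{(i)}$ solves $-\Delta v=\beta_iv^p$, where $\beta_i=\lim\delta_i^{\theta\varepsilon}\in[0,1]$. Thus $\beta_i>0$. After adjusting $(\delta_i,\xi_i)$ we have $v=\alpha_iU$, with $\alpha_i=\beta_i^{-1/(p-1)}\ge1$.

It follows that the integrals of $u^{N(q-1)/2}$ and of $u^{q+1}$ over $B_{\delta_i}(\xi_i)$ are bounded below. By (1.2), $\xi_i\to a_i\in S$. So the profiles are the $\alpha_iU$. Each has Dirichlet integral at least $E$, so their number $k$ is finite. Therefore $\chi u-\sum\alpha_iU_i\to0$ in $L^{p+1}$.

**Step 2: the pointwise bound.** Fix $C_0\ge2\max\alpha_i$, and put $g=u^{q-1}\mathbf 1_{\{u>C_0\Sigma\}}$. Where $g\ne0$ and $\chi=1$, we have $u\le2|\chi u-\sum\alpha_iU_i|$. Together with (1.2), this gives $\|g\|_{N/2}\to0$.

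Let $K\phi=G_0(g\phi)$. By the Hardy–Littlewood–Sobolev inequality, $K$ has norm $o(1)$ on $L^s$, uniformly for $s\in[p,p+2]$. From $u=G(u^q)$ and Lemma 5 we get $u\le C\Sigma+Ku$. Iterating in $L^{p+1}$ gives
$$u\le C\sum_iw_i,\qquad w_i=\sum_{n\ge0}K^nU_i,\qquad \|w_i\|_s\le2\|U_i\|_s. \tag{3.1}$$
In particular $k\ge1$.

By (3.1), $g\le\sum g_i$ with $g_i=\min(g,Cw_i^{q-1})$. The function $\tilde g_i=\delta_i^2g_i(\xi_i+\delta_i\cdot)$ tends to $0$ in $L^{N/2}$. It is at most $C(w_i^{(i)})^{q-1}$, so it is bounded in $L^s$ for all $s$ in a fixed neighbourhood of $N/2$. By interpolation it tends to $0$ in $L^{s_1}\cap L^{s_2}$ for some $s_1<N/2<s_2$. Hölder's inequality now gives $\|G_0g_i\|_\infty=\|G_0\tilde g_i\|_\infty\to0$.

The elementary "3G inequality"
$$\Gamma(x-y)\Gamma(y-z)\le2^{N-2}\,\Gamma(x-z)\big(\Gamma(x-y)+\Gamma(y-z)\big)$$
and the identity $U_i=G_0(U_i^p)$ yield $KU_i\le2^{N-1}\|G_0g\|_\infty U_i\le\frac12U_i$. So $u\le C\Sigma$ by (3.1).

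By Step 1 and (2.1), Lemma 5 applies to $u^q-\sum\alpha_iU_i^p$. We obtain
$$u=\sum\alpha_iW_i+o(\Sigma). \tag{3.2}$$

**Step 3: the scales.** Let $\delta_*=\min_j\delta_j$, and take any $i$ with $\delta_i\le C\delta_*$. Put
$$r_i=\min\Big\{r_0,\ \min_{j\ne i}(\delta_*/\delta_j)^{1/2}\,t_j(\xi_i)\Big\}.$$
By (2.1), $r_i/\delta_i\to\infty$. For $j\neq i$, the function $t_j$ is $1$-Lipschitz and $r_i\le t_j(\xi_i)$, so $t_j\asymp t_j(\xi_i)$ on $B_{r_i/2}(\xi_i)$. On this ball, therefore,
$$\sum_{j\ne i}U_j\le C\delta_i^\theta r_i^{2-N}\le CU_i.$$
If $r_i<r_0$, we also have $\sum_{j\ne i}U_j\ge c\,\delta_i^\theta r_i^{2-N}$ there.

Let $B=B_{r_i/4}(\xi_i)$. Suppose first that $r_i\to0$. By (3.2) and Lemma 6, $\delta_i^{-\theta}r_i^{N-2}u(\xi_i+r_iy)$ converges on $0<|y|<\frac12$ to a harmonic function $\alpha_im\Gamma+h$ with $0<c\le h\le C$. The singularity of $h$ is removable, and (2.6) gives $\mathcal D_B(u)\ge c(\delta_i/r_i)^{N-2}$.

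If instead $r_i\ge c$, then $\mathcal D_B(u)$ and $(\delta_i/r_i)^{N-2}$ are both $O(\delta_i^{N-2})=O(\omega(\delta_i))$.

Since $\int_Bu^2\le C\omega(\delta_i)$, identity (2.3) gives in both cases
$$\varepsilon+(\delta_i/r_i)^{N-2}\le C\omega(\delta_i). \tag{3.3}$$
Thus $\varepsilon|\log\delta_*|\to0$. So every $\alpha_j=1$, and $u=W+o(\Sigma)$.

If $N=3$, (3.3) gives $r_i\ge c$. By the definition of $r_i$, this implies $\delta_j\le C\delta_*$ for all $j$. Then $r_i\ge c$ holds for all $i$, so the $a_i$ are distinct. This proves (a).

If $N\ge4$, let $\delta_j$ be the largest scale. Apply (2.3) on a fixed small ball about $a_j$ on which $V_{a_j}\ge V(a_j)/2$. There $u\ge cU_j$, so
$$\omega(\delta_j)\le C\varepsilon+C\delta_j^{N-2}=C\varepsilon+o(\omega(\delta_j)).$$
With (3.3), this gives $\delta_i\asymp\delta$ for all $i$.

**Step 4: the positions for $N\ge4$.** If $k\geq2$, let $d=|\xi_1-\xi_2|$ be the least distance between two centres. By (2.1), $d/\delta\to\infty$.

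Suppose $d=o(\rho)$. Let $I$ be the set of $i$ for which $y_i=\lim(\xi_i-\xi_1)/d$ is finite. By Lemma 6(a),
$$\delta^{-\theta}d^{N-2}u(\xi_1+dy)\to\sum_{j\in I}m_j\Gamma(y-y_j),\qquad m_j=m\lim(\delta_j/\delta)^\theta>0.$$
Apply (2.4) and (2.6) on $B_i=B_{d/4}(\xi_i)$ for $i\in I$. Replacing $\nabla V$ by $\nabla V(\xi_1)$ costs $O(d\varepsilon)$. This is $o(\delta^{N-2}d^{1-N})$, because $\varepsilon\rho^N=\delta^{N-2}$. Hence
$$\tfrac12\nabla V(\xi_1)\int_{B_i}u^2=\delta^{N-2}d^{1-N}(f_i+o(1)),\qquad f_i=\sum_{j\in I\setminus\{i\}}m_im_j\nabla\Gamma(y_i-y_j).$$
The left sides are positive multiples of one vector, and $\sum f_i=0$. Summing over $i$ shows that each left side is $o(\delta^{N-2}d^{1-N})$, so every $f_i=0$. This contradicts
$$\sum_{i\in I} y_i\cdot f_i=-(N-2)\sum_{i<j}m_im_j\Gamma(y_i-y_j)<0.$$
Thus $d\ge c\rho$.

Finally, apply (2.4) on $B=B_{c\rho/4}(\xi_i)$. Here $\int_Bu^2\asymp\varepsilon$, and (2.5) gives $\mathcal T_B(u)=O(\delta^{N-2}\rho^{1-N})=O(\varepsilon\rho)$. Hence $|\nabla V(\xi_i)|\le C\rho$. ∎

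## 4. The reduction

Fix $a_1,\dots,a_k\in S$, distinct if $N=3$. Put
$$\delta_i=\delta e^{s_i},\qquad \xi_i=a_i+\rho z_i,\qquad m_i=me^{\theta s_i}.$$
The parameters $(s,z)$ are *admissible* if $z_i\ne z_j$ whenever $i\ne j$ and $a_i=a_j$, and if $|z_i|<r_0$ when $N=3$. Let $\mathcal O$ be a relatively compact open subset of the admissible set.

For $N=3$ we also allow sequences with $\delta\to0$ and $\varepsilon=o(\delta)$. So $\lambda=\lim\varepsilon/\omega(\delta)$ is $1$ or $0$, and always $\delta^\varepsilon\to1$. Estimates are uniform on $\mathcal O$; it suffices to check them along convergent sequences of parameters.

Fix a small $c_0\le r_0$ such that $r=c_0\rho$ satisfies $|\xi_i-\xi_j|\ge10r$ for $i\neq j$. Put $B_i=B_r(\xi_i)$. Then
$$U_j\le C(t_i/\rho)^{N-2}U_i\quad\text{on }B_{4r}(\xi_i),\qquad j\ne i. \tag{4.1}$$
Let $\eta_i=\eta((\cdot-\xi_i)/\rho)$, where $\eta\in C_c^\infty(B_{3c_0})$ equals $1$ on $B_{2c_0}$.

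The functions $U,Z_0,\dots,Z_N$ are linearly independent on the unit ball. So there are smooth $\zeta_0,\dots,\zeta_N$ supported in that ball with
$$\int\zeta_lU=0,\qquad \Big(\int\zeta_lZ_{l'}\Big)_{l,l'}=\mathrm{Id}.$$
Put $\zeta_{il}=(\zeta_l)_{\delta_i,\xi_i}$, in the notation of Lemma 6. Then $\int\zeta_{il}\phi=\int\zeta_l\phi^{(i)}$. Write $\gamma\cdot\zeta=\sum\gamma_{il}\zeta_{il}$, and write $\int\zeta\phi$ for the vector $(\int\zeta_{il}\phi)_{i,l}$.

Let $\mathcal X$ be the space of continuous functions with $\|\phi\|_\Sigma<\infty$. Up to equivalence of norms it does not depend on the parameters. On $\mathcal X\times\mathbb R^{k(N+1)}$ consider
$$\mathcal F(u,\gamma):=\Big(u-G(u_+^q+\gamma\cdot\zeta),\ \int\zeta u\Big)=0. \tag{4.2}$$
The map $\mathcal F$ is $C^1$, with derivative
$$\mathcal A_u(\phi,\gamma)=\Big(\phi-G(qu_+^{q-1}\phi+\gamma\cdot\zeta),\ \int\zeta\phi\Big).$$

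**Lemma 8.** *There is $\sigma_0>0$ such that, for small $\delta$ and $(s,z)\in\mathcal O$, equation (4.2) has exactly one solution with $\|u-W\|_\Sigma+|\gamma|\le\sigma_0$. This solution is $C^1$ in $(s,z)$ and satisfies $\|u-W\|_\Sigma+|\gamma|=o(1)$. The inverse $\mathcal A_u^{-1}$ exists and is uniformly bounded.*

*Proof.* Suppose $\|\phi\|_\Sigma+|\gamma|=1$ and $\mathcal A_W(\phi,\gamma)\to0$ along a sequence with $\delta\to0$. Then $\phi=Gf+o(\Sigma)$, where $f=qW^{q-1}\phi+\gamma\cdot\zeta$ satisfies $|f|\le C\Theta$. Also $W^{(i)}\to U$ locally uniformly, by Lemma 6(a) and (4.1).

Along a subsequence, $\gamma\to\bar\gamma$ and $(Gf)^{(i)}\to\psi_i$ locally uniformly, where
$$|\psi_i|\le CU,\qquad -\Delta\psi_i-pU^{p-1}\psi_i=\sum_l\bar\gamma_{il}\zeta_l,\qquad \int\zeta_l\psi_i=0.$$
The decay implies $\psi_i\in D^{1,2}$. Testing with the $Z_l$ gives $\bar\gamma=0$. Then $\psi_i\in\operatorname{span}\{Z_l\}$, and the constraints give $\psi_i=0$. Lemma 5 now gives $Gf=o(\Sigma)$, a contradiction. So $\mathcal A_W$ is uniformly bounded below.

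For fixed parameters let $K\phi=G(qW^{q-1}\phi)$. This operator maps bounded sequences to bounded sequences that are precompact for locally uniform convergence. By Lemma 5, $K^2$ is compact on $\mathcal X$, so $I-K$ is Fredholm of index zero. The operator $\mathcal A_W$ is a finite-rank perturbation of $(I-K)\oplus I$. Hence it is invertible.

Lemma 5 also gives $\mathcal F(W,0)=o(1)$. For $\|u-W\|_\Sigma\le1$ it gives $\|\mathcal A_u-\mathcal A_W\|\le C\|u-W\|_\Sigma^{\min(1,q-1)}$. The contraction principle yields existence, uniqueness and the estimates. The map $\mathcal F$ depends on $(s,z)$ only through the smooth functions $\zeta_{il}$, so the implicit function theorem gives $C^1$ dependence. ∎

Write $u=u(s,z)$ for this solution. It is positive on each $B_{4r}(\xi_i)$, by Lemma 6(c). By (4.2) and elliptic regularity, it is a $C^1$ function of $(s,z)$ with values in $H$ and in $C^1_{loc}$. It is continuous with values in $C^2$ near $S$. Define
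$$J(s,z)=\tfrac12\|u\|^2-\tfrac1{q+1}\int u_+^{q+1}.$$

**Lemma 9.** *For small $\delta$ the following hold.*

*(a) $J\in C^2(\mathcal O)$, and*
$$\partial_{s_i}J=\int_{B_i}V_{\xi_i}u^2-\kappa\int_{B_i}u^{q+1}-\mathcal D_{B_i}(u),\qquad \nabla_{z_i}J=\frac\rho2\int_{B_i}u^2\nabla V-\rho\,\mathcal T_{B_i}(u). \tag{4.3}$$

*(b) $\nabla J=0$ if and only if $\gamma=0$. In that case $u$ is a solution of (1.1), its Morse index is $k+\operatorname{ind}D^2J$, and $\dim\ker Q=\dim\ker D^2J$.*

*(c) Suppose a sequence of solutions equals $W+o(\Sigma)$ for parameters converging in $\mathcal O$. Then it eventually equals $u(s,z)$ for critical points $(s,z)$ of $J$ with the same limit.*

*Proof.* (a) For any parameter derivative $\partial$ we have $\partial J=\int(\gamma\cdot\zeta)\,\partial u$. Differentiating $\int\zeta_{il}u=0$ and integrating by parts gives
$$\int\zeta_{il}\,\partial_{s_i}u=-\int\zeta_{il}\Lambda_{\xi_i}u,\qquad \int\zeta_{il}\,\nabla_{z_i}u=-\rho\int\zeta_{il}\nabla u. \tag{4.4}$$
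The corresponding integrals for derivatives in $(s_j,z_j)$, $j\ne i$, vanish. Since $Lu-u^q=\sum_l\gamma_{il}\zeta_{il}$ in $B_i$, identities (2.3) and (2.4) give (4.3). The formula $\partial J=-\int u\,(\gamma\cdot\partial\zeta)$ shows that $J\in C^2$.

(b) Consider the square matrix $(\int\zeta_{il}\,\partial u)$. Multiply its $z_i$-columns by $\delta_i/\rho$. By (4.4) and $u^{(i)}\to U$, the result tends to $-\mathrm{Id}$. So the matrix is invertible, and $\nabla J=0$ is equivalent to $\gamma=0$. In that case $u=G(u_+^q)>0$.

Invertibility also shows that the derivatives $\partial u$ form a basis of a complement in $H$ of
$$\mathcal Y=\Big\{\phi\in H:\int\zeta\phi=0\Big\}.$$
At a critical point, $(L-qu^{q-1})\partial u=\partial\gamma\cdot\zeta$. Hence this complement is $Q$-orthogonal to $\mathcal Y$, and $Q(\partial u,\partial'u)=\partial\partial'J$. It remains to show that $Q|_{\mathcal Y}$ is non-degenerate of index $k$.

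The $k$ functions $\eta_iu$ lie in $\mathcal Y$ and have disjoint supports. They satisfy
$$Q(\eta_iu)=(1-q)\int\eta_i^2u^{q+1}+\int|\nabla\eta_i|^2u^2\to(1-p)E<0.$$
So it suffices to show that $Q$ is positive definite on $\{\phi\in\mathcal Y:\int U_i^p\phi=0\text{ for all }i\}$.

Otherwise there is a sequence in this space with $\|\phi\|=1$ and $Q(\phi)\le0$. Let $\psi_i$ be the weak limits of $\phi^{(i)}$. The $L^{N/2}$ norm of $u^{q-1}$ outside $\bigcup B_{T\delta_i}(\xi_i)$ is $O(1/T)$. Therefore
$$\sum_i\int|\nabla\psi_i|^2\le1\le\sum_ip\int U^{p-1}\psi_i^2.$$
Since $\int U^p\psi_i=0$, [BiE] forces $\psi_i\in\operatorname{span}\{Z_l\}$. The constraints $\int\zeta_l\psi_i=0$ then give $\psi_i=0$ for all $i$, a contradiction.

(c) Let $u$ now denote the given sequence. Since $u^{(i)}\to U$, the maps
$$(\tau,y)\mapsto\Big(\int(\zeta_l)_{e^\tau,y}\,u^{(i)}\Big)_{0\le l\le N}$$
converge in $C^1_{loc}$. The limit vanishes at $0$ and has differential $\mathrm{Id}$ there. So we can achieve $\int\zeta u=0$ by changing each $\delta_i$ and $\xi_i$ by $o(\delta)$. This changes $U_i$ and $W_i$ by factors $1+o(1)$. The uniqueness in Lemma 8 then applies to $(u,0)$. ∎

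## 5. A $C^1$ expansion of $\nabla J$

In the frame of the $i$-th peak, put
$$u_i(x)=u(\xi_i+x),\qquad \bar U_i=U_{\delta_i,0},\qquad \hat u_i(y)=\delta^{-\theta}\rho^{N-2}u_i(\rho y).$$
Along a convergent sequence of parameters, $\rho^{N-2}G(\xi_i+\rho y,\xi_j+\rho y')$ converges off its singularity to
$$G_{ij}(y,y')=\begin{cases}\Gamma(z_i+y-z_j-y'),&N\ge4,\ a_i=a_j,\\ 0,&N\ge4,\ a_i\ne a_j,\\ G(\xi_i+y,\xi_j+y'),&N=3.\end{cases}$$

**Lemma 10.** *Let $\partial$ be the derivative in one of the variables $(s,z)$. Along any convergent sequence of parameters:*

*(a) $|u_i|+|\partial u_i|\le C\bar U_i$ for $|x|\le2r$. If $r'=o(\rho)$, then uniformly for $|x|\le r'$,*
$$|u_i-\bar U_i|+|\partial u_i-\partial\bar U_i|=o(\bar U_i).$$

*(b) $\hat u_i$ and $\partial\hat u_i$ converge in $C^1_{loc}(\{0<|y|<2c_0\})$. The limit of $\hat u_i$ is $\sum_jm_jG_{ij}(y,0)$.*

*Proof.* The claims about $u_i$ and $\hat u_i$ follow from $u=W+o(\Sigma)$, Lemma 6 and (4.1). By the rescaled equation, $\hat u_i$ in fact converges in $C^2_{loc}(\{0<|y|<4c_0\})$.

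*The case $\partial=\partial_{s_j}$.* Let $e_{j0}$ be the coordinate vector of index $(j,0)$. Differentiating (4.2) and using $\gamma=o(1)$ gives
$$\mathcal A_u(\partial u,\partial\gamma)=\Big(G(\gamma\cdot\partial\zeta),\,-\int u\,\partial\zeta\Big)=(0,-e_{j0})+o(1).$$
On the other hand, $\partial W_j=Gf_{\delta_j,\xi_j}$ with $f=-pU^{p-1}Z_0$, and $G_0f=-Z_0$. By Lemma 6(a) and (4.1), $(\partial W_j)^{(i)}$ tends to $-Z_0$ if $i=j$, and to $0$ otherwise. Lemma 5 then gives $\mathcal A_u(\partial W_j,0)=(0,-e_{j0})+o(1)$.

Hence $\partial u=\partial W_j+o(\Sigma)$. Lemma 6 and (4.1) now give (a) and the pointwise convergence of $\partial\hat u_i$.

*The case $\partial=\partial_{z_{jl}}$.* Put $v=\partial u+\rho\eta_j\partial_{x_l}u$. Then $\partial u_i(x)=v(\xi_i+x)$ for $|x|\le2r$ and every $i$. By (4.4), $\int\zeta v=0$.

Differentiate the equation for $u$ in $z_{jl}$ and in $x_l$. The terms containing derivatives of $\zeta$ cancel, and we get $(L-qu_+^{q-1})v=\partial\gamma\cdot\zeta+h$, where
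$$h=-\rho\big(\eta_j\,u\,\partial_{x_l}V+2\nabla\eta_j\cdot\nabla\partial_{x_l}u+\Delta\eta_j\,\partial_{x_l}u\big).$$
That is, $\mathcal A_u(v,\partial\gamma)=(Gh,0)$.

The $C^2$ bound on $\hat u_j$ gives
$$|h|\le C\rho^{-2}U_j\mathbf 1_{B_{3r}(\xi_j)}\le C\delta^\theta\rho^{-1/2}t_j^{1/2-N},\qquad \|h\|_1\le C\delta^\theta.$$
Use (2.2) inside $B_{4r}(\xi_j)$ and the $L^1$ bound outside. This yields
$$|Gh|\le C\min\{1,(t_j/\rho)^{1/2}\}\,U_j. \tag{5.1}$$
In particular $(Gh)^{(i)}\to0$ locally uniformly for every $i$. By Lemma 5,
$$\mathcal A_u(v-Gh,\partial\gamma)=\Big(G(qu_+^{q-1}Gh),\,-\int\zeta\,Gh\Big)=o(1).$$
So $v=Gh+o(\Sigma)$. Since $\partial\bar U_i=0$, claim (a) follows from (5.1) and (4.1).

The function $\hat h(y)=\delta^{-\theta}\rho^Nh(\xi_j+\rho y)$ converges pointwise for $y\ne0$, by the $C^2$ convergence of $\hat u_j$. It is bounded by $C|y|^{2-N}\mathbf 1_{B_{3c_0}}$. For $0<|y|<2c_0$,
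$$\partial\hat u_i(y)=\int\rho^{N-2}G(\xi_i+\rho y,\xi_j+\rho y')\,\hat h(y')\,dy'+o(1).$$
The kernel is at most $C\Gamma(y-y')$, so this converges by dominated convergence.

In both cases, the differentiated equation shows that $\partial\hat u_i$ and $\Delta\partial\hat u_i$ are locally bounded on $0<|y|<2c_0$. Thus pointwise convergence improves to $C^1_{loc}$ convergence. ∎

**Proposition 11.** *The following limits hold in $C^1_{loc}(\mathcal O)$. If $N\ge4$ and $\nabla V(a_i)=0$ for all $i$, then*
$$\frac{\partial_{s_i}J}\varepsilon\to AV(a_i)e^{2s_i}-b,\qquad \frac{\nabla_{z_i}J}{\varepsilon\rho^2}\to\frac A2e^{2s_i}D^2V(a_i)z_i-\sum_{j\ne i,\ a_j=a_i}m_im_j\nabla\Gamma(z_i-z_j). \tag{5.2}$$
*If $N=3$, then with $\mathbf m=(m_1,\dots,m_k)$,*
$$\delta^{-1}\nabla J\to\nabla\Psi,\qquad \Psi(s,z)=\tfrac12\langle M(\xi)\mathbf m,\mathbf m\rangle-\lambda b\sum_is_i. \tag{5.3}$$

*Proof.* We use an elementary fact. If a sequence of $C^1$ functions and their derivatives converge along every convergent sequence of points, then the functions converge in $C^1_{loc}$. So for each term of (4.3) we must find its limit, but we need only show that its derivatives converge.

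*The nonlinear term.* By Lemma 10(a) and dominated convergence at scale $\delta_i$,
$$\int_{B_i}u^{q+1}\to E,\qquad \partial\int_{B_i}u^{q+1}\to-(p+1)(\partial s_i)\int U^pZ_0=0.$$
Also $\kappa E/\omega(\delta)\to\lambda b$.

*The boundary terms.* Use (2.5) with $\ell=\rho$, and note that $(\delta/\rho)^{N-2}=\omega(\delta)\rho^2$. By Lemma 10(b), $\hat{\mathcal D}(\hat u_i)$ and $\hat{\mathcal T}(\hat u_i)$ converge together with their parameter derivatives.

If $N\ge4$, then $\rho\to0$, so $\mathcal D_{B_i}(u)/\varepsilon\to0$ in $C^1_{loc}$. By (2.6), $\rho\mathcal T_{B_i}(u)/(\varepsilon\rho^2)$ tends to the sum in (5.2).

*The potential terms for $N\ge4$.* Take $r'=\rho/|\log\delta|$. Direct integration gives
$$\int_{r'<|x|<r}\bar U_i^2=o(\varepsilon),\qquad \frac1\varepsilon\int_{|x|<r'}\bar U_i^2\to Ae^{2s_i},\qquad \frac1\varepsilon\int_{|x|<r'}\partial(\bar U_i^2)\to\partial(Ae^{2s_i}).$$
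The weights in (4.3) are $V_{\xi_i}(\xi_i+x)$ and, after normalization, $\rho^{-1}\nabla V(\xi_i+x)$. They and their parameter derivatives are bounded for $|x|\le r$. For $|x|\le r'$ they converge uniformly, together with these derivatives, to $V(a_i)$ and $D^2V(a_i)z_i$ respectively. Lemma 10(a) now gives (5.2).

*The case $N=3$.* Here $|\hat u_i|+|\partial\hat u_i|\le C/|y|$, which is locally square integrable. So the potential terms divided by $\delta$ converge, with their derivatives, by dominated convergence. Thus $\delta^{-1}\nabla J$ converges in $C^1_{loc}$, and
$$\delta^{-1}\partial_{s_i}J\to P_i^0(w)-\lambda b,\qquad \delta^{-1}\nabla_{z_i}J\to P_i(w),\qquad w=\sum_jm_jG(\cdot,\xi_j).$$
Here $P_i^0$ and $P_i$ are the right sides of the linear versions of (2.3) and (2.4) on $B_i$.

To evaluate them, let $\varphi_j$ be a standard radial mollifier of width $\sigma$ centred at $\xi_j$, and put $w_\sigma=\sum m_jG\varphi_j$. As $\sigma\to0$, we have $w_\sigma\to w$ in $L^2(B_i)$ and in $C^1$ near $\partial B_i$, locally uniformly in the parameters. The linear identities give
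$$P_i^0(w_\sigma)=-m_i\int\varphi_i\Lambda_{\xi_i}w_\sigma,\qquad P_i(w_\sigma)=-m_i\int\varphi_i\nabla w_\sigma.$$

Write $w_\sigma=m_iG_0\varphi_i+h_\sigma$. Scale invariance of the Dirichlet integral gives $\int\varphi_i\Lambda_{\xi_i}G_0\varphi_i=0$. The functions $h_\sigma$ converge uniformly near $\xi_i$ to a continuous function with value $-(M\mathbf m)_i$ at $\xi_i$. After one integration by parts we obtain
$$P_i^0(w)=\tfrac12m_i(M\mathbf m)_i=\partial_{s_i}\tfrac12\langle M\mathbf m,\mathbf m\rangle.$$

Next, $P_i(w_\sigma)$ is the $\xi_i$-gradient of
$$\tfrac12\sum_jm_j^2\int\varphi_jG_0\varphi_j-\tfrac12\sum_{j,l}m_jm_l\int\varphi_jG\varphi_l.$$
This function converges locally uniformly to $\frac12\langle M\mathbf m,\mathbf m\rangle$. Hence $P_i(w)=\nabla_{\xi_i}\frac12\langle M\mathbf m,\mathbf m\rangle$, which proves (5.3). In particular $\Psi$, and therefore $M$, is $C^2$. ∎

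## 6. Proofs of the theorems

Suppose solutions satisfy $u=W+o(\Sigma)$ with parameters as in Section 4. By dominated convergence at the scales $\delta_i$, they satisfy (1.2), their type counts the indices $i$ with $a_i=a$, and $\|u\|^2=\int u^{q+1}\to kE$.

### Proof of Theorem 1

(i) Proposition 7 and the invertibility of $D^2V(a_i)$ give $|\xi_i-a_i|\le C\rho$. So, along a subsequence, the parameters converge to an admissible point. By Lemma 9(c), this point is a zero of the right side of (5.2). The zeros are exactly the points with $e^{s_i}=d_{a_i}$ and $\nabla F_{\mathbf k}(z)=0$.

(ii) At such a zero, the Jacobian of the right side of (5.2) is block triangular, with diagonal blocks $2b\,\mathrm{Id}$ and $D^2F_{\mathbf k}(z)$. It is therefore invertible. By $C^1$ convergence, for small $\varepsilon$ the function $J$ has exactly one critical point in a fixed neighbourhood of this zero, and this critical point converges to it. Lemma 9(b) gives existence, and Lemma 9(c) gives uniqueness.

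The second limit in (5.2) shows that the mixed derivatives $\partial_s\partial_zJ$ are $O(\varepsilon\rho^2)$. With $P=\operatorname{diag}(\mathrm{Id},\rho^{-1}\mathrm{Id})$, we get at the critical point
$$\varepsilon^{-1}P\,D^2J\,P\to\operatorname{diag}\big(2b\,\mathrm{Id},\ D^2F_{\mathbf k}(z)\big).$$
Lemma 9(b) gives non-degeneracy and the index. ∎

### Proof of Theorem 3

(i) The first claim is Proposition 7(a). Suppose $\varepsilon=o(\delta_1)$ along a subsequence. Apply Lemma 9(c) and (5.3) with $\delta=\delta_1$ and $\lambda=0$. This gives $M(\mathbf a)\mathbf m=0$, contradicting invertibility. So $\delta_i\asymp\varepsilon$, and the limit of the parameters is a critical point of $\Psi$ with $\lambda=1$.

With $\tau=\mathbf m/\sqrt{2b}$,
$$\Psi=2b\Big(\tfrac12\langle M\tau,\tau\rangle-\sum\log\tau_i\Big)+\text{const}.$$
Thus $(M\tau)_i=1/\tau_i>0$. The off-diagonal entries of $M$ are negative, so its least eigenvalue has a nonnegative eigenvector. Pairing this eigenvector with $M\tau$ shows that the least eigenvalue is positive.

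Where $M$ is positive definite, $\Psi$ has a unique critical point in $\tau$, and it is a non-degenerate minimum. Eliminating $\tau$ shows that $\Phi$ is $C^2$. It also identifies the critical points of $\Psi$ with those of $\Phi$, preserving index and nullity. Hence $\nabla\Phi(\mathbf a)=0$.

(ii) By the last paragraph, $\Psi$ has exactly one critical point with $z=0$. It is non-degenerate, of index $\operatorname{ind}D^2\Phi(\mathbf a)$. By the proof of (i), the parameters of any concentrating sequence of the given type converge to it. The claims follow from (5.3) and Lemma 9, as in Theorem 1.

(iii) Take $V=1+\psi(x_1)+t\varphi(x)$. Here $\psi$ is smooth and nondecreasing, with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. The function $0\le\varphi\in C_c^\infty$ equals $|x|^2$ near $0$.

Let $V^\sigma=V(\cdot+\sigma e_1)$ have Green kernel $G^\sigma$. The resolvent identity and the two-sided kernel bounds give, for small $\sigma>0$ and $0<t\le1$,
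$$R(\sigma e_1,\sigma e_1)-R(0,0)=\int(V^\sigma-V)\,G(x,0)\,G^\sigma(x,0)\,dx\ge(c-Ct)\sigma.$$
Also $R(0,0)>0$, since $V\ge1$. For $k=1$ we have $\Phi(\xi)=\frac12+\frac12\log R(\xi,\xi)$. So $\nabla\Phi(0)\ne0$ for small $t>0$, and (i) excludes concentration at $\{0\}$. ∎

### Proof of Theorem 4

The hypotheses imply that $V$ is bounded and $S$ is finite.

**Compactness.** We show that every sequence of solutions with $\varepsilon\to0$ and $\|u\|\le C$ has a subsequence concentrating at $S$.

Apply (2.3) on balls $B_T(0)$, along radii $T\to\infty$ for which the boundary term tends to zero. This gives
$$\int\big(V+\tfrac12x\cdot\nabla V\big)u^2=\kappa\int u^{q+1},$$
so $\|u\|_2^2\le C\varepsilon$. Step 1 of Proposition 7 now applies with $\chi=1$, except that the centres are not yet known to be bounded. We get $u-\sum_{i=1}^k\alpha_iU_i\to0$ in $L^{p+1}$, with $\delta_i\to0$ and $\int_{B_{\delta_i}(\xi_i)}u^{q+1}\ge c$.

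Let $D_r=\mathbb R^N\setminus\bigcup B_r(\xi_i)$. By interpolation with $L^2$, we have $\|u^{q-1}\|_{L^{N/2}(D_r)}\to0$ for every $r>0$. The Brezis–Kato and Moser estimates then give $u\le C\|u\|_2\le C\sqrt\varepsilon$ on $D_1$. Hence $-\Delta u+\frac12(\inf V)u\le0$ there. By comparison and gradient estimates,
$$u+|\nabla u|\le C\sqrt\varepsilon\sum_ie^{-c|x-\xi_i|}\quad\text{on }D_2.$$

Suppose $\ell=|\xi_1|^{1/2}\to\infty$. Choose a ball $B$ about $\xi_1$, of radius between $\ell$ and $(2k+2)\ell$, whose boundary is at distance at least $\ell$ from all centres. Then $|\mathcal D_B(u)|+|\mathcal T_B(u)|\le C\varepsilon e^{-c\ell}$.

Since $V_{\xi_1}$ is bounded on $B$, (2.3) gives $\int_Bu^2\ge c\varepsilon$. On $B$ we have $\nabla V=\nabla V(\xi_1)+O(\ell^{-2\mu-3})$, while $|\nabla V(\xi_1)|\asymp\ell^{-2\mu-2}$. So (2.4) gives $\ell^{-2\mu-2}\le Ce^{-c\ell}$, which is impossible.

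Thus the centres are bounded, and $u$ concentrates at the finite set of their limits. By Proposition 7(b), $u\le C\Sigma$ with centres converging to critical points of $V$. So $u$ concentrates at $S$.

**Reduction to a finite count.** By Theorem 1(i), $\mathcal S^0_\varepsilon$ is empty for small $\varepsilon$. Suppose that the functions $F_{\mathbf k}$ with $\sum k_a=k$ have finitely many critical points, all non-degenerate. By compactness and Theorem 1, $\mathcal S_\varepsilon^k$ then consists exactly of the solutions $u^z_\varepsilon$ when $\varepsilon$ is small.

Each $u^z_\varepsilon$ has size $\delta^{-\theta}$ at its centres, and is $o(\delta^{-\theta})$ at distance at least $c\rho$ from them. So two critical points give the same solution exactly when they have the same type and differ by relabelling within clusters.

**The critical points.** The function $F_{\mathbf k}$ is a sum, over $a\in S$, of positive multiples of functions
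$$f(z_1,\dots,z_n)=\frac12\sum_i\langle Dz_i,z_i\rangle-\frac\beta{N-2}\sum_{i<j}|z_i-z_j|^{2-N},$$
where $n=k_a$, $\beta>0$ and $D=D^2V(a)$. Choose coordinates in which $D=\operatorname{diag}(\mu_1,\dots,\mu_N)$, with $\mu_1\le\dots\le\mu_N$.

For $n=1$ the only critical point is $0$. This gives (a).

For $n=2$ write $z_{1,2}=v\pm w$. Then $f=\langle Dv,v\rangle+\langle Dw,w\rangle-\beta'|w|^{2-N}$ with $\beta'>0$. If the negative eigenvalues are simple, the critical points are $v=0$, $w=\pm\tau_je_j$, with one value $\tau_j>0$ for each $\mu_j<0$. The Hessian in $w$ has eigenvalues $2N\mu_j$ and $2(\mu_l-\mu_j)$ for $l\ne j$, all nonzero. So there are $\operatorname{ind}D$ double clusters at $a$. Adding the $\binom{|S|}2$ solutions with two separate peaks gives (b).

For general $n$, multiply the $l$-th component of $\nabla_{z_i}f=0$ by $z_{il}$ and sum over $i$:
$$\mu_l\sum_iz_{il}^2+\beta\sum_{i<j}\frac{(z_{il}-z_{jl})^2}{|z_i-z_j|^N}=0.$$
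Hence $z_{il}=0$ whenever $\mu_l>0$. At a minimum of $V$ this forces $n\le1$, and a peak there contributes $1$ to the Morse index.

At a point of index one, all $z_i$ lie on the first axis, say $z_i=\tau_ie_1$. On the chamber $\tau_1<\dots<\tau_n$, the function $-f$ has positive definite Hessian. It tends to $+\infty$ at the boundary of the chamber and at infinity. So it has exactly one critical point there, which is a critical point of $f$ by reflection symmetry.

At that point $D^2f$ splits according to the coordinate $l$. The block $l=1$ is negative definite. Each block $l\ge2$ is the positive definite form
$$\mu_l\sum_iw_i^2+\beta\sum_{i<j}\frac{(w_i-w_j)^2}{|\tau_i-\tau_j|^N}.$$
Thus there is exactly one cluster of each size $n$. It is non-degenerate and contributes $n+n=2n$ to the Morse index.

Each minimum therefore gives a factor $1+XY$, and each point of index one gives a factor $\sum_{n\ge0}X^nY^{2n}$. This proves (c). ∎
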